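\documentclass{amsart}
\usepackage{amssymb,MnSymbol}

\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tcY}{\widetilde{\mathcal{Y}}}
\newcommand{\tbT}{{\widetilde{\bT}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Boxs}{\mathrm{Box}(\si)}
\newcommand{\one}{\mathbf{1}}
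\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\newtheorem{assumption}[dummy]{Assumption}

\begin{document}
\title{Central charges of toric branes by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang's theorem computes the oscillatory integral over the cycle mirror to an
equivariant coherent sheaf on a compact semi-positive toric orbifold: it is a
genus-zero descendant potential with a Gamma class inserted. We give a short
proof. Localization in equivariant $K$-theory reduces the theorem to skyscraper
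sheaves at the torus fixed points. Their mirror cycles are products of Hankel
contours, and termwise integration over them produces the $I$-function.
\end{abstract}
\maketitle

\section{Introduction}

The mirror of an $n$-dimensional toric orbifold $\cX$ is a Laurent polynomial
$W$ on $(\bC^*)^n$. The torus action on $\cX$ perturbs $W$ to a function $\tW$
on the universal cover. Homological mirror symmetry attaches to each equivariant
coherent sheaf $\cE$ a cycle $\Xi(\cE)$ in this cover. This paper gives an
elementary evaluation of
\begin{equation}\label{eqn:intro}
\int_{\Xi(\cE)}e^{-\tW/z}\,\Omega ,
\end{equation}
where $\Omega$ is the invariant holomorphic volume form.

\subsection{Motivation}

\subsubsection{Central charges and integral structures}
Iritani \cite{Ir09} matched the lattice of integration cycles with the Gamma
integral structure on $K(\cX)$. Fang \cite{Fa} showed, equivariantly, that the
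cycle matching $\cE$ is the characteristic cycle of the constructible sheaf
assigned to $\cE$ in \cite{FLTZ12,FLTZ14}. His proof takes from \cite{Ir09} that
\eqref{eqn:intro} solves a GKZ system whose solutions are spanned by the
components of the $I$-function. He then finds the coefficients from the
asymptotics at $q=0$, sliding the cycle to infinity and using a different region
of equivariant parameters for each fixed point.

Aleshkin, Fang and Wang \cite{AFW} found a proof without differential equations
for the non-equivariant central charges of toric Fano orbifolds. It combines
Fourier inversion, the evaluation of multiple Mellin--Barnes integrals from
\cite{AL}, and a deformation of the resulting cycle to the characteristic cycle.

\subsubsection{Localization and Hankel contours}
Both proofs compute with line bundles, to which all fixed points contribute at
once. We separate the fixed points in $K$-theory, before doing any analysis.
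Twisting $\cE$ by a character multiplies both central charges by the same
scalar, so it is enough to treat skyscraper sheaves at fixed points. The mirror
cycle of such a sheaf is a product of $n$ Hankel contours. On it we keep $n$
monomials of $W$ in the exponent and expand the others. Each term is then a
product of Gamma functions, and these products are the terms of the
$I$-function. No differential equation, asymptotic expansion, Mellin--Barnes
integral or continuation in $q$ is needed.

The two tools are not new. The reduction is Thomason's localization theorem
\cite{Th92}, whose counterpart for polytopes is Brion's formula \cite{Br}.
Matsubara-Heo \cite[\S3]{MH}, following Gelfand and Graev \cite{GG}, obtains
$\Gamma$-series by the same expansion over products of a Hankel contour and a
Pochhammer cycle. The non-equivariant skyscraper sheaf, whose mirror is the
compact torus, is treated in \cite{Ir09}. Our contribution is to observe that
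the characteristic cycles of the fixed points allow this expansion, and that
they determine all the integrals \eqref{eqn:intro}.

\subsection{Main theorem}
We prove the following result, which is \cite[Theorem 5.3]{Fa}.

\begin{Theorem*}
Let $\cX$ be a complete semi-positive toric orbifold and $\cE$ an equivariant
coherent sheaf on it. Put $\kappa(\cE)=\tGamma_z(T\cX)\tch_z(\cE)$. For $z>0$,
small positive $q$ and generic equivariant parameters,
\[
\int_{\Xi(\cE)}e^{-\tW/z}\,\Omega
=\llangle\frac{\kappa(\cE)}{z(z+\psi)}\rrangle_{0,1}^{\cX},
\]
where the right side is evaluated at the mirror map $\btau=\btau(t_0,q)$.
\end{Theorem*}

\begin{remark}
We take definitions from \cite{Fa}, but none of its results. As there, the
coherent-constructible correspondence defines $\Xi(\cE)$, and the mirror theorem
\cite{CCIT,CCK} relates the $I$-function to Gromov--Witten invariants.
\end{remark}

\begin{remark}
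The cycle $\Xi(\cE)$ lies in a cotangent bundle, which has to be identified with
the domain of $\tW$. The linear identifications used in \cite{Fa} can make
\eqref{eqn:intro} diverge (Example \ref{ex:diverge}). We prove the theorem for
every \emph{admissible} identification (Definition \ref{def:admissible}). These
exist for every $\cX$ in the theorem (Lemma \ref{lem:exist}). They include the
identifications of \cite{Fa} whenever the convergence asserted there holds
(Proposition \ref{prop:linear}), so no generality is lost.
\end{remark}

\subsection{Outline}
Sections \ref{sec:toric} and \ref{sec:mirror} set up $\cX$ and its mirror. The
proof occupies Section \ref{sec:hankel}, which treats fixed points, and Section
\ref{sec:main}, which reduces to that case. The appendix compares
identifications and is not used in the proof.

\section{Toric orbifolds}\label{sec:toric}

The material here is standard \cite{BCS,Ir09}. Our conventions are those of
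\cite{Fa}.

\subsection{Definition}
Let $N\cong\bZ^n$ and $M$ be dual lattices, and let $\Si$ be a complete
simplicial fan in $N_\bR$. Choose generators $b_1,\dots,b_r$ of $N$ such that
$b_1,\dots,b_{r'}$ span the $r'$ rays of $\Si$. For a cone $\tau$ we write
$i\in\tau$ if $i\le r'$ and $b_i$ spans a ray of $\tau$. We write $j\notin\tau$
for all other indices in $\{1,\dots,r\}$. The letter $\si$ always denotes an
element of $\Si(n)$, the set of maximal cones.

Let $\bL$ be the kernel of the map $\bZ^r\to N$ sending the basis vector $\tb_i$
to $b_i$. Put $G=\bL\otimes\bC^*\subset\tbT=(\bC^*)^r$ and $\bT=\tbT/G$. Then
\[
\cX=[U/G],\qquad U=\bigsqcup_{\tau\in\Si}U_\tau,\qquad
U_\tau=\{Z\in\bC^r: Z_i=0\iff i\in\tau\}.
\]
The $U_\tau$ are the $\tbT$-orbits in $U$. The fixed point $\fp_\si=[U_\si/G]$
has a stabilizer $G_\si$ of order $|\det(b_i)_{i\in\si}|$.

\subsection{The extended nef cone and curve classes}
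For $j\notin\si$ write
\[
b_j=\sum_{i\in\si}s_{ij}b_i,\qquad
\beta_{\si,j}=\tb_j-\sum_{i\in\si}s_{ij}\tb_i .
\]
For fixed $\si$ the $\beta_{\si,j}$ form a basis of $\bL_\bQ$. The extended nef
cone consists of the elements of $\bL_\bR^\vee$ that are non-negative on all the
$\beta_{\si,j}$. Put
\[
\bK_{\eff,\si}=\{d\in\bL_\bQ: d_j\in\bZ_{\ge0}\text{ for all }j\notin\si\},
\qquad \bK_\eff=\bigcup_\si\bK_{\eff,\si}.
\]

\begin{assumption}[semi-positivity]
The functional $d\mapsto d_1+\dots+d_r$ lies in the closure of the interior of
the extended nef cone. In particular the coarse space of $\cX$ is projective,
and
\begin{equation}\label{eqn:semipos}
\sum_{i\in\si}s_{ij}\le1\qquad\text{for all $\si$ and $j\notin\si$.}
\end{equation}
\end{assumption}

Fix a basis $e_1^\vee,\dots,e_{r-n}^\vee$ of $\bL^\vee$ in the extended nef
cone. For $q_a>0$ put $q^d=\prod_aq_a^{\langle e_a^\vee,d\rangle}$. The
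exponents in $q^{\beta_{\si,j}}$ are non-negative and not all zero. So there is
an $\epsilon\in(0,1)$ such that $0<q_a<\epsilon$ implies
\begin{equation}\label{eqn:small}
q^{\beta_{\si,j}}\le(2r)^{-|\Si(n)|}\qquad\text{for all $\si$ and $j\notin\si$.}
\end{equation}
Throughout we fix such a $q$, together with $z>0$ and $t_0\in\bC$.

\subsection{Line bundles}
Equivariant sheaves on $\cX$ are $\tbT$-equivariant sheaves on $U$. Let
$\cD_i=\{Z_i=0\}$, and let $\cL_l=\cO(\sum_il_i\cD_i)$ for $l\in\bZ^{r'}$. We
call $\cL_l$ \emph{$\bQ$-ample} if a positive power of it comes from an ample
bundle on the coarse space. Such bundles generate the Grothendieck group
$K_\bT(\cX)$ \cite{FLTZ14}. For $m\in M$ let $\chi^m$ be the bundle $\cL_l$ with
$l_i=\langle b_i,m\rangle$. The skyscraper sheaves we need are
\[
\cO_{\si,l}=\cL_l\otimes\cO_{\fp_\si}.
\]
For $j\notin\tau$, the section $Z_j$ trivializes $\cO(\cD_j)$ equivariantly on
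$U_\tau$. In particular $\cO_{\si,l}$ depends only on $(l_i)_{i\in\si}$. The
Koszul resolution gives
\begin{equation}\label{eqn:koszul}
[\cO_{\si,l}]=[\cL_l]\prod_{i\in\si}\bigl(1-[\cO(-\cD_i)]\bigr)
=\sum_{S}(-1)^{|S|}[\cL_{l-e_S}].
\end{equation}
Here $S$ runs over the sets of indices $i\in\si$, and $e_S$ is the indicator
vector of $S$.

\subsection{Chen--Ruan cohomology and characteristic classes}
Let $\Boxs$ be the set of $v=\sum_{i\in\si}c_i(v)b_i\in N$ with
$0\le c_i(v)<1$. Write $\{x\}$ for the fractional part of $x$. The involution
$\inv$ replaces $c_i$ by $\{-c_i\}$. Each $d\in\bK_{\eff,\si}$ gives an element
$v(d)=\sum_{i\in\si}\{-d_i\}b_i$ of $\Boxs$. The fixed points of the inertia
stack are indexed by the pairs $(\si,v)$ with $v\in\Boxs$. We write $\one_v$ for
the unit of the sector $v$.

We use $\tbT$-equivariant cohomology, with the equivariant parameters
specialized to $w_1,\dots,w_r\in\bC$. Let $\bar D_i=(c_1)_\tbT(\cO(\cD_i))$. At
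$(\si,v)$ the bundle $\cO(\cD_j)$ has weight and age zero for $j\notin\si$. For
$i\in\si$ the bundle $\cO(\cD_i)$ has age $c_i(v)$ and weight
\[
\bar D_i|_\si=z\alpha_i,\qquad
\alpha_i=\alpha_{\si,i}=-\frac1z\Bigl(w_i+\sum_{j\notin\si}s_{ij}w_j\Bigr).
\]
The sum of these $n$ bundles restricts to the tangent space at $\fp_\si$. The
character $e_a^\vee$ of $G$ defines a class $p_a$ with
$p_a|_\si=\sum_{j\notin\si}\langle e_a^\vee,\beta_{\si,j}\rangle w_j$. We call
$w$ \emph{generic} if
\[
|G_\si|\,\alpha_{\si,i}\notin\bZ\qquad\text{for all $\si$ and $i\in\si$.}
\]
This implies $\alpha_i+c_i(v)\notin\bZ$. By the Atiyah--Bott formula, the
orbifold Poincar\'e pairing is
\begin{equation}\label{eqn:pairing}
(\phi,\phi')=\sum_\si\sum_{v\in\Boxs}
\frac{\phi|_{\si,v}\;\phi'|_{\si,\inv(v)}}
{|G_\si|\prod_{i\in\si,\,c_i(v)=0}z\alpha_i}.
\end{equation}

Put $\gamma(a)=z^a\Gamma(a)$, so that $\gamma(a+1)=za\,\gamma(a)$. On the sector
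$v$, a line bundle $\cL$ has the classes
\begin{align*}
\tch_z(\cL)&=\exp\bigl(2\pi\ii\,(\age_v(\cL)-(c_1)_\tbT(\cL)/z)\bigr),\\
\tGamma_z(\cL)&=\gamma\bigl(1-\age_v(\cL)+(c_1)_\tbT(\cL)/z\bigr).
\end{align*}
The first extends additively to $K_\bT(\cX)$ and the second multiplicatively. We
set $\kappa(\cE)=\tGamma_z(T\cX)\tch_z(\cE)$.

\section{The mirror and its cycles}\label{sec:mirror}

\subsection{Characteristic cycles}
We write points of $T^*M_\bR$ as $(\xi,u)\in N_\bR\times M_\bR$, where $\xi$ is
\emph{minus} the covector. Fix a basis of $M$, and hence an orientation of
$M_\bR$. For an open convex polytope $\Delta\subset M_\bR$, the characteristic
cycle of the costandard sheaf on $\Delta$ is
\[
\Xi(\Delta)=\{(\xi,u): u\in\overline\Delta,\
\langle\xi,u'-u\rangle\ge0\text{ for all }u'\in\Delta\}.
\]
If an inner product identifies $N_\bR$ with $M_\bR$, then $(\xi,u)\mapsto\xi-u$
is a homeomorphism $\Xi(\Delta)\to M_\bR$. It orients $\Xi(\Delta)$,
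independently of the inner product and compatibly with products of polytopes.
This fixes the overall sign left implicit in \cite{Fa}.

The characteristic cycle of a constructible complex depends only on its local
Euler characteristic, and it does so additively \cite[\S9.4, \S9.7]{KS}. Hence
\begin{equation}\label{eqn:valuation}
\sum_kn_k1_{\Delta_k}=0\quad\Longrightarrow\quad\sum_kn_k\,\Xi(\Delta_k)=0 .
\end{equation}

The coherent-constructible correspondence \cite{FLTZ14} is an exact functor from
equivariant coherent complexes on $\cX$ to constructible complexes on $M_\bR$.
It takes a $\bQ$-ample $\cL_l$ to the costandard sheaf on
\[
\Delta_l=\{u:\langle b_i,u\rangle>-l_i\text{ for }i\le r'\}.
\]
By definition, $\Xi(\cE)$ is the characteristic cycle of the image of $\cE$.
Thus $\Xi$ is the additive map on $K_\bT(\cX)$ with $\Xi(\cL_l)=\Xi(\Delta_l)$
for $\bQ$-ample $\cL_l$. See \cite{FLTZ12} for the relation to T-dual branes.
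Every $\Xi(\cE)$ is a finite polyhedral chain, bounded in $u$, and contained in
\[
\Lambda=\bigcup_{\tau\in\Si}\Lambda_\tau,\qquad
\Lambda_\tau=\tau\times\{u:\langle b_i,u\rangle\in\bZ\text{ for }i\in\tau\}.
\]

\subsection{The Landau--Ginzburg model}
The universal cover of the mirror torus is
\[
\tcY_q=\Bigl\{x\in\bC^r:\sum_id_ix_i=\log q^d\text{ for all }d\in\bL\Bigr\}.
\]
It is an affine space over $M_\bC$, where $y\in M_\bC$ adds
$\langle b_i,y\rangle$ to $x_i$. Put $X_i=e^{x_i}$ and\footnote{The definition
of $W$ in \cite{Fa} has $t_0$ inside the sum. The computations there use a
single $t_0$, as we do.}
\[
W=t_0+\sum_{i=1}^rX_i,\qquad \tW=W+\sum_{i=1}^rw_ix_i,\qquad
\Omega=dy_1\wedge\dots\wedge dy_n .
\]
For each $\si$ the $x_i$ with $i\in\si$ are global coordinates. We order these
indices so that $\det(b_i)_{i\in\si}>0$. Then
\begin{equation}\label{eqn:chart}
x_j=\log q^{\beta_{\si,j}}+\sum_{i\in\si}s_{ij}x_i\quad(j\notin\si),\qquad
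\Omega=\frac1{|G_\si|}\bigwedge_{i\in\si}dx_i .
\end{equation}

Given a map $\Phi:N_\bR\to\tcY_q\cap\bR^r$, we send $T^*M_\bR$ to $\tcY_q$ by
\begin{equation}\label{eqn:identify}
x_i=\Phi_i(\xi)+2\pi\ii\,\langle b_i,u\rangle .
\end{equation}
On $\Lambda_\tau$ the monomials $X_i$ with $i\in\tau$ are positive. We ask that
they outweigh the others.

\begin{definition}\label{def:admissible}
Fix a norm on $N_\bR$. A Lipschitz map $\Phi$ is \emph{admissible} if, for some
constant $C$,
\begin{equation}\label{eqn:admissible}
\sum_{i\in\tau}e^{\Phi_i(\xi)}-\sum_{j\notin\tau}e^{\Phi_j(\xi)}\ge|\xi|^2-C
\qquad\text{for all $\tau\in\Si$ and $\xi\in\tau$.}
\end{equation}
\end{definition}

This is a variant of Hanlon's monomial divisions adapted to a fan \cite{Ha}.
Fang and Zhou \cite{FZ} also use a nonlinear identification, for Fano manifolds.

\begin{lemma}\label{lem:exist}
Admissible maps exist.
\end{lemma}

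\begin{proof}
For $s\ge0$ let $x^\si(s)\in\tcY_q$ be the point with $x_i=s$ for all $i\in\si$.
By \eqref{eqn:semipos} and \eqref{eqn:chart}, its other coordinates satisfy
$x_j\le s+\log q^{\beta_{\si,j}}$. Let $x^\tau(s)$ be the average of the
$x^\si(s)$ over $\si\supset\tau$. If $j\notin\tau$, then $j\notin\si$ for at
least one such $\si$. So \eqref{eqn:small} gives
\[
x^\tau_i(s)=s\quad(i\in\tau),\qquad x^\tau_j(s)\le s-\log 2r\quad(j\notin\tau).
\]
We interpolate over the barycentric subdivision of $\Si$. Put
$b_\tau=\sum_{i\in\tau}b_i$. Write $\xi=\sum_k\mu_kb_{\tau_k}$ with $\mu_k>0$ and
$0\ne\tau_1\subsetneq\tau_2\subsetneq\cdots$, and let $s=\sum_k\mu_k$. Define
\[
\Phi(\xi)=
\begin{cases}
\sum_k(\mu_k/s)\,x^{\tau_k}(s),& s\ge1,\\
(1-s)\,x^{\{0\}}(1)+\sum_k\mu_k\,x^{\tau_k}(1),& s\le1.
\end{cases}
\]
This map is continuous and piecewise smooth. For $s\ge1$ each piece is a linear
map plus a map homogeneous of degree zero, so $\Phi$ is Lipschitz.

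Let $\xi\in\tau$ and $s\ge1$. All the $\tau_k$ are faces of $\tau$. Hence
$\Phi_i(\xi)=s$ for $i\in\tau_1$, and $\Phi_j(\xi)\le s-\log2r$ for
$j\notin\tau$. The left side of \eqref{eqn:admissible} is therefore at least
$e^s/2$, and $s$ is comparable to $|\xi|$.
\end{proof}

From now on $\Phi$ is any admissible map, and forms on $\tcY_q$ are pulled back
by \eqref{eqn:identify}. On $\Lambda$ we have $\Re\sum_iX_i\ge|\xi|^2-C$. So the
\emph{central charge}
\[
I_A(\cE)=\int_{\Xi(\cE)}e^{-\tW/z}\,\Omega
\]
converges absolutely for every $w$. It is additive on $K_\bT(\cX)$.

\section{Oscillatory integrals over Hankel contours}\label{sec:hankel}

Fix a maximal cone $\si$. On $T^*M_\bR$ we use the coordinates
$(\xi_i,u_i)_{i\in\si}$, where $\xi=\sum_{i\in\si}\xi_ib_i$ and
$u_i=\langle b_i,u\rangle$.

\subsection{The cycle of a fixed point}
For $k\in\bZ$ let $H_k\subset\bR^2$ be the polygonal path
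\[
(+\infty,1-k)\longrightarrow(0,1-k)\longrightarrow(0,-k)
\longrightarrow(+\infty,-k).
\]
Under $x=\xi+2\pi\ii\,u$ it is the logarithm of a Hankel contour, and Hankel's
formula reads
\begin{equation}\label{eqn:hankel}
\int_{H_k}e^{-e^x/z+ax}\,dx=\gamma(a)\,\theta_k(a),\qquad
\theta_k(a)=e^{-2\pi\ii\,ka}\bigl(1-e^{2\pi\ii\,a}\bigr).
\end{equation}
(For $\Re a>0$, move the middle segment to $\xi=-\infty$. Both sides are entire
in $a$.) Note that $\theta_k$ has period $1$.

\begin{lemma}\label{lem:cycle}
$\Xi(\cO_{\si,l})=\prod_{i\in\si}H_{l_i}$.
\end{lemma}

\begin{proof}
Let $P=\{u:-l_i<u_i\le1-l_i\text{ for }i\in\si\}$. Take an ample lattice
polytope $\Delta_A$ whose vertex for $\si$ is the origin. Then $A_i=0$ for
$i\in\si$, and $A_j>0$ for the other $j\le r'$. Adding a large multiple of $A$
to $l$ changes neither $\cO_{\si,l}$ nor $P$. So we may assume that all the
$\cL_{l-e_S}$ in \eqref{eqn:koszul} are $\bQ$-ample, and that
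$\langle b_j,u\rangle>-l_j$ on $P$ for these $j$. For large $R$ we then have
\[
\sum_S(-1)^{|S|}1_{\Delta_{l-e_S}}=1_P
=\prod_{i\in\si}\bigl(1_{(-l_i,R)}-1_{(1-l_i,R)}\bigr)(u_i).
\]
The right side expands into indicator functions of open boxes. By
\eqref{eqn:koszul} and \eqref{eqn:valuation},
\[
\Xi(\cO_{\si,l})=\prod_{i\in\si}\bigl(\Xi((-l_i,R))-\Xi((1-l_i,R))\bigr).
\]
Finally, $\Xi((a,R))$ is the path $(-\infty,R)\to(0,R)\to(0,a)\to(+\infty,a)$,
so the $i$-th factor is $H_{l_i}$.
\end{proof}

Write $H=\prod_{i\in\si}H_{l_i}$. A point of $H$ lies in $\Lambda_\tau$, where
$\tau\subset\si$ is spanned by the $b_i$ with $\xi_i>0$. Thus
\eqref{eqn:admissible} gives
\begin{equation}\label{eqn:dominate}
\Re\sum_{i\in\si}X_i-\sum_{j\notin\si}|X_j|\ge|\xi|^2-C\qquad\text{on }H.
\end{equation}

\begin{lemma}\label{lem:product}
For any complex numbers $a_i$,
\[
\int_H\prod_{i\in\si}e^{-X_i/z+a_ix_i}\;\Omega
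=\frac1{|G_\si|}\prod_{i\in\si}\gamma(a_i)\,\theta_{l_i}(a_i).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$, map $H$ to $\tcY_q$ by
\[
x_i=\log\bigl((1-s)e^{\Phi_i(\xi)}+se^{\xi_i}\bigr)+2\pi\ii\,u_i
\qquad(i\in\si).
\]
At $s=0$ this is \eqref{eqn:identify}. At $s=1$ the integral factors, and
\eqref{eqn:chart} and \eqref{eqn:hankel} give the stated value.

The function $\Re\sum_{i\in\si}X_i$ is affine in $s$. After enlarging $C$, it is
at least $|\xi|^2-C$ at both ends. For $s=0$ this follows from
\eqref{eqn:dominate}. For $s=1$ we have $X_i=e^{\xi_i}$ if $\xi_i>0$, and
$|X_i|=1$ otherwise. The factors $e^{a_ix_i}$ and the first derivatives of the
homotopy are $O(e^{C'|\xi|})$ for some $C'$. The integrand is a holomorphic
$n$-form, hence closed. Apply Stokes' theorem on
$[0,1]\times(H\cap\{\max_i\xi_i\le R\})$. By these bounds, the contribution of
$\max_i\xi_i=R$ tends to zero as $R\to\infty$.
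\end{proof}

\subsection{The $I$-function}
The equivariant $I$-function is
\[
I(z)=e^{(t_0+\sum_ap_a\log q_a)/z}\sum_{d\in\bK_\eff}q^d\prod_{i=1}^r
\frac{\prod_{\{m\}=\{d_i\},\,m\le0}(\bar D_i+mz)}
{\prod_{\{m\}=\{d_i\},\,m\le d_i}(\bar D_i+mz)}\;\one_{v(d)} .
\]
Let $I_{\si,v}$ be the restriction of $I(-z)$ to $(\si,v)$. A term with $v(d)=v$
has $d_j\in\bZ$ for all $j\notin\si$. If one of these $d_j$ is negative, the
term contains the factor $\bar D_j|_\si=0$. So only $\bK_{\eff,\si}$
contributes, and $\gamma(a+1)=za\,\gamma(a)$ gives
\begin{equation}\label{eqn:I}
I_{\si,v}=\sum_{d\in\bK_{\eff,\si},\ v(d)=v}
C_d\prod_{i\in\si}\frac{\gamma(\alpha_i-d_i)}{\gamma(\alpha_i+c_i(v))},
\end{equation}
where
\[
C_d=e^{-t_0/z}\,q^d\prod_{j\notin\si}
\frac{(q^{\beta_{\si,j}})^{-w_j/z}}{d_j!\,(-z)^{d_j}} .
\]

\begin{proposition}\label{prop:point}
For generic $w$ the series $I_{\si,v}$ converge absolutely, and
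\[
I_A(\cO_{\si,l})=\bigl(I(-z),\kappa(\cO_{\si,l})\bigr).
\]
\end{proposition}

\begin{proof}
Expand $e^{-X_j/z}$ for each $j\notin\si$ and substitute \eqref{eqn:chart}:
\[
e^{-\tW/z}=\sum_{d\in\bK_{\eff,\si}}C_d\prod_{i\in\si}
e^{-X_i/z+(\alpha_i-d_i)x_i}.
\]
By \eqref{eqn:dominate}, the sum of the absolute values of the terms is
$O(e^{-|\xi|^2/z+C'|\xi|})$ on $H$. We may therefore integrate term by term, and
the resulting series converges absolutely. We use Lemmas \ref{lem:cycle} and
\ref{lem:product}, and then group the terms by $v(d)$. Since
$-d_i\equiv c_i(v(d))$ modulo $\bZ$, we get
\begin{align}
I_A(\cO_{\si,l})
&=\frac1{|G_\si|}\sum_{d\in\bK_{\eff,\si}}C_d\prod_{i\in\si}
\gamma(\alpha_i-d_i)\,\theta_{l_i}(\alpha_i-d_i)\notag\\
&=\frac1{|G_\si|}\sum_{v\in\Boxs}I_{\si,v}\prod_{i\in\si}
\gamma(\alpha_i+c_i(v))\,\theta_{l_i}(\alpha_i+c_i(v)).\label{eqn:answer}
\end{align}
For generic $w$ the last product is finite and non-zero, so each $I_{\si,v}$
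converges absolutely.

It remains to recognize \eqref{eqn:answer} as the pairing \eqref{eqn:pairing}.
By \eqref{eqn:koszul}, the class $\tch_z(\cO_{\si,l})$ vanishes over the other
fixed points, and
\[
\tch_z(\cO_{\si,l})|_{\si,\inv(v)}=\prod_{i\in\si}\theta_{l_i}(\alpha_i+c_i(v)).
\]
Also $1-c_i(\inv(v))$ equals $c_i(v)$ if $c_i(v)\ne0$, and equals $1$ otherwise.
Hence
\[
\tGamma_z(T\cX)|_{\si,\inv(v)}
=\prod_{i\in\si}\gamma(\alpha_i+c_i(v))\prod_{i\in\si,\,c_i(v)=0}z\alpha_i .
\]
The last factor cancels against the denominator of \eqref{eqn:pairing}.
\end{proof}

\section{Localization and Gromov--Witten potentials}\label{sec:main}

For $\btau$ and $\phi$ in the equivariant Chen--Ruan cohomology, the genus-zero
one-point descendant potential is
\[
\llangle\frac{\phi}{z(z-\psi)}\rrangle_{0,1}^\cX
=\sum_{d,\ell}\frac1{\ell!}
\Bigl\langle\frac{\phi}{z(z-\psi)},\btau,\dots,\btau
\Bigr\rangle^\cX_{0,1+\ell,d}.
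\]
As usual, the unstable terms are defined to contribute $(\one_0+\btau/z,\phi)$.

\begin{theorem}[Mirror theorem \cite{CCIT,CCK}]\label{thm:mirror}
For semi-positive $\cX$ one has $I(z)=\one_0+\btau(t_0,q)/z+O(z^{-2})$. At
$\btau=\btau(t_0,q)$, and for every $\phi$,
\[
\llangle\frac{\phi}{z(z-\psi)}\rrangle_{0,1}^\cX=(I(z),\phi).
\]
\end{theorem}

At each fixed point, apart from the exponential prefactor, this is an identity
of series in $q$ with coefficients rational in $w$ and $z$. After the
substitution $z\mapsto-z$ these series converge at our parameters, by
Proposition \ref{prop:point}.

For each non-maximal cone $\tau$, choose $\si\supset\tau$ and an index $i\in\si$
with $i\notin\tau$. Let $m_\tau$ take the value $|G_\si|$ on $b_i$ and vanish on
the other generators of $\si$. Then $m_\tau\in M\cap\tau^\perp$. Put
\[
\delta=\prod_{\tau\in\Si\setminus\Si(n)}\bigl(1-[\chi^{m_\tau}]\bigr)
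\in K_\bT(\cX).
\]
We need the following case of the localization theorem \cite{Th92}.

\begin{lemma}\label{lem:localize}
For every $\cE$, the class $\delta\cdot[\cE]$ is an integer combination of
classes $[\cO_{\si,l}]$.
\end{lemma}

\begin{proof}
Remove from $U$ the orbits $U_\tau$ of the non-maximal cones, one at a time, in
order of increasing $\dim\tau$. At each step $U_\tau$ is open in the closed set
$V$ that remains. The Grothendieck groups of $\tbT$-equivariant coherent sheaves
form an exact sequence \cite{Th87}
\[
K(V\setminus U_\tau)\to K(V)\to K(U_\tau)\to0 .
\]
The bundle $\chi^{m_\tau}$ involves only the $\cD_j$ with $j\notin\tau$, so it
is equivariantly trivial on $U_\tau$. Hence $1-[\chi^{m_\tau}]$ maps $K(V)$ into
the image of $K(V\setminus U_\tau)$. It follows that $\delta\cdot[\cE]$ comes
from $\bigsqcup_\si U_\si$. An equivariant coherent sheaf on $U_\si$ is a
representation of the stabilizer $\prod_{i\in\si}\bC^*$. It is therefore a sum
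of sheaves $\cO_{\si,l}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $z>0$, $t_0\in\bC$ and $0<q_a<\epsilon$. Let $w$ be generic and $\Phi$
admissible. Then for every $\cE\in K_\bT(\cX)$, at $\btau=\btau(t_0,q)$,
\[
\int_{\Xi(\cE)}e^{-\tW/z}\,\Omega
=\llangle\frac{\kappa(\cE)}{z(z+\psi)}\rrangle_{0,1}^\cX .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mirror}, we must show that the additive function
\[
F(\cE)=I_A(\cE)-\bigl(I(-z),\kappa(\cE)\bigr)
\]
vanishes. For $m\in M$ put
\[
\lambda(m)=\exp\Bigl(\frac{2\pi\ii}z\sum_{i=1}^rw_i\langle b_i,m\rangle\Bigr)
=\exp\Bigl(-2\pi\ii\sum_{i\in\si}\alpha_{\si,i}\langle b_i,m\rangle\Bigr),
\]
where the second expression holds for every $\si$. Tensoring by $\chi^m$
translates each $\Delta_l$, and hence each $\Xi(\cE)$, by $-m$. This fixes the
$X_i$ and multiplies $e^{-\tW/z}$ by $\lambda(m)$. By the second expression,
$\tch_z(\chi^m)$ also equals $\lambda(m)$ at every $(\si,v)$, because the age
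term $\langle v,m\rangle$ is an integer. Thus
$F(\chi^m\otimes\cE)=\lambda(m)F(\cE)$.

Lemma \ref{lem:localize} and Proposition \ref{prop:point} now give
\[
\prod_\tau\bigl(1-\lambda(m_\tau)\bigr)\,F(\cE)=F(\delta\cdot[\cE])=0 .
\]
Each $\lambda(m_\tau)$ has the form $\exp(-2\pi\ii\,|G_\si|\alpha_{\si,i})$,
which differs from $1$ for generic $w$. So $F(\cE)=0$.
\end{proof}

\begin{remark}
The left side is entire in $w$. So the right side extends to all $w$, and the
left side does not depend on $\Phi$.
\end{remark}

\begin{example}
Let $\cX=\bP^1$, with $\si_1=\bR_{\ge0}$, $\si_2=\bR_{\le0}$ and
$\chi=\cO(\cD_1-\cD_2)$. Then
$1-[\chi]=[\cO_{\si_2,(0,0)}]-[\cO_{\si_1,(1,-1)}]$. On the mirror, the
difference of the lines $u=0$ and $u=-1$ is cut into two Hankel contours opening
in opposite directions. The theorem for $\cO_{\bP^1}$ becomes the classical
relation $K_\nu=\frac{\pi}{2\sin\pi\nu}(I_{-\nu}-I_\nu)$ between modified Bessel
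functions.
\end{example}

\appendix
\section{Linear identifications}

The identifications in \cite{Fa} are given by \eqref{eqn:identify} with
\[
\Phi^\eta_i(\xi)=\log q^{\eta(\tb_i)}+b_i\cdot\xi .
\]
Here $\eta:\bQ^r\to\bL_\bQ$ is any projection, and the dot product is taken in a
basis of $N$. It is asserted in \cite[Proposition 3.4]{Fa} that the integrals
converge for every $\eta$. When this is so, for instance for $\bP^n$ in its
standard basis, Theorem \ref{thm:main} applies to exactly those integrals.

\begin{proposition}\label{prop:linear}
Suppose that the integral over $\Xi(\cL_l)$ defined by $\Phi^\eta$ converges
absolutely for all $\eta$ and all $\bQ$-ample $\cL_l$. Then every $\Phi^\eta$ is
admissible.
\end{proposition}

\begin{proof}
Let $Q$ be the convex hull of $b_1,\dots,b_r$. By \eqref{eqn:semipos}, $Q\cap\si$
is the simplex spanned by $0$ and the $b_i$ with $i\in\si$. So every vertex of
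$Q$ is some $b_i$ with $i\le r'$. For such a vertex, let $N_i$ be the convex set
of $\xi\ne0$ with $b_i\cdot\xi=\max_{b\in Q}b\cdot\xi$. This maximum is positive.

We claim that if a cone $\tau$ contains some $\xi\in N_i$, then $b_i$ lies in
the span of $\tau$. Suppose not. For a sufficiently ample $\cL_l$, we have
$\Re X_i\le-|X_i|/2$ for $u$ in a non-empty open part of the face of $\Delta_l$
dual to $\tau$. Changing $\eta$ can translate $\Phi^\eta$ by any element of the
dense set $(\log q_1)M_\bQ$. Since $b_i$ is a vertex, we can thus arrange that
$|X_i|>8r|X_j|$ at $\Phi^\eta(0)$ whenever $b_j\ne b_i$. These inequalities
persist along the ray $\bR_{\ge0}\xi$. For the above $u$, the function $-\Re W$
then grows exponentially on a tube about this ray in $\tau$. This contradicts
convergence.

Apply the claim with $\tau=\bR_{\ge0}b_i$ to a vertex $b_{i'}$ such that
$b_i\in N_{i'}$. It gives $i'=i$, so $N_i$ meets the open star of the ray
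$\bR_{\ge0}b_i$. The boundary of this star consists of cones whose span does not
contain $b_i$, so $N_i$ misses the boundary. Being connected, $N_i$ lies in the
open star.

Consequently, for $0\ne\xi\in\tau$, the face of $Q$ on which $b\cdot\xi$ is
maximal lies in $\tau$. It contains no $b_j$ with $j\le r'$ and $j\notin\tau$.
Let $\xi\to\infty$ in $\tau$. By compactness of the set of directions,
$\mu=\max_{i\in\tau}|X_i|$ grows exponentially, and $|X_j|=o(\mu)$ for these
$j$. For $j>r'$ choose $\si$ containing the vector $b_j$. Then $s_{ij}\ge0$, so
\eqref{eqn:semipos}, \eqref{eqn:small} and \eqref{eqn:chart} give
$|X_j|\le\mu/2r$ for large $\xi$. This proves \eqref{eqn:admissible}.
\end{proof}

\begin{example}\label{ex:diverge}
For some $\cX$ no linear identification works. Let $\cX$ be the minimal
resolution of $\bP(1,2,3)$, which is semi-positive. Its vectors $b_i$ are the six
boundary lattice points of the triangle with vertices $(1,0)$, $(0,1)$ and
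$(-2,-3)$. The points $(0,-1)$ and $(-1,-2)$ are interior to one edge. Their
difference $e$ has $e\cdot e>0$, so one of them, say $b$, has $b\cdot e\ne0$.

Along $\xi=tb$, one of the monomials with exponents $b\pm e$ outgrows the one
with exponent $b$. So the fastest growing monomials have exponents not
proportional to $b$. On a line $\langle b,u\rangle=k$ with $k\in\bZ$, the real
part of their sum is periodic with mean zero, and it is positive at lattice
points. It is therefore negative on an interval in each period. Hence the
integral over $\Xi(\cL_l)$ fails to converge absolutely for every ample $\cL_l$,
whatever the basis, $\eta$ and $q$.
\end{example}

\end{document}
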